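\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=.85in,right=.85in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\artanh}{artanh}

\title{Fast Traveling Fronts in a 2D Reactive Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a flame rising through a vertical strip of width $L$ with no stress walls. For every reaction of ignition or Arrhenius type, we construct traveling fronts of the reactive Boussinesq system that burn completely and have speed at least $\rho L^2/82$, where $\rho$ is the Rayleigh number. We assume that $L$ and $\rho L^2$ are large and that the Prandtl number exceeds a multiple of $\rho L^3$. At infinite Prandtl number there is a matching upper bound $\rho L^2/10+C$. This determines the growth of the maximal flame speed in both the Rayleigh number and the width.
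\end{abstract}

\section{Introduction}

In this paper, we determine how fast buoyancy can drive a flame up a wide channel of viscous fluid. In units of the laminar flame thickness and the reaction time, the temperature $T\in[0,1]$ and the velocity $u=(u_1,u_2)$ solve
\begin{equation}\label{pde}
\begin{split}
T_t+u\cdot\nabla T&=\Delta T+f(T),\\
\sigma^{-1}(u_t+\iota\,u\cdot\nabla u)-\Delta u+\nabla p&=\rho T\hat e,\\
\nabla\cdot u&=0
\end{split}
\end{equation}
for $(x,y)\in\R\times(0,L)$. Here $\rho>0$ is the Rayleigh number, $\sigma\in(0,\infty]$ is the Prandtl number, and $\hat e=(\cos\alpha,\sin\alpha)$ points upward. The strip is vertical when $\alpha=0$. The choice $\iota=1$ gives the Navier-Stokes equation, and $\iota=0$ gives the linearized equation used in \cite{Hen}. The walls are insulated and stress free, and there is no net flux:
\begin{equation}\label{bc}
T_y=u_2=\partial_yu_1=0\quad\text{for }y=0,L,\qquad \int_0^Lu_1\,dy=0.
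\end{equation}
The reaction $f$ has Lipschitz constant $M$ on $[0,1]$ and is $C^1$ near $0$. For some $\theta_0\in[0,1)$ it satisfies
\begin{equation}\label{f}
f=0\text{ on }[0,\theta_0],\qquad f>0\text{ on }(\theta_0,1),\qquad f(1)=f'(0)=0.
\end{equation}
This includes all ignition reactions ($\theta_0>0$), the Arrhenius reaction, and $T^2(1-T)$.

Global solutions of reactive Boussinesq systems were studied by Malham and Xin \cite{MX}. A vertical strip carries a planar front, whose speed does not depend on $\rho$ or $L$. Constantin, Kiselev, and Ryzhik \cite{CKR} showed that this front undergoes a Rayleigh-Taylor instability. For concave KPP reactions they bounded the burning rate by $C(1+\rho^2L^5)$, uniformly in $\sigma$, and left open whether the divergence with $L$ is sharp. Texier-Picard and Volpert \cite{TV} found convective fronts near the onset of instability for bistable reactions, and simulations show faster fronts far beyond it \cite{VR}. In non-vertical channels, fronts were constructed for small $\rho$ in \cite{BKV} and by degree theory in \cite{BCR,CLR,Lew,LM}. Henderson \cite{Hen} obtained pulsating fronts in periodic channels. For fingering in Stokes flow without reaction, see \cite{GGHSY}.

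These constructions do not determine the size of the speed when gravity is strong. Bramburger and Henderson \cite{BH} point to this as an open problem and study it in a one-dimensional model, where the minimal speed in the inviscid case is of order $\rho^{1/3}$. Moreover, the degree arguments give complete burning only under a smallness condition on $f$. In \cite{BCR} the condition is $f(T)\le(T-\theta_0)_+^2/L^2$, which fails for any fixed $f$ in a wide strip.

\subsubsection*{Traveling fronts}

A traveling front with speed $c>0$ is a classical solution of \eqref{pde}--\eqref{bc} of the form $T(x-ct,y)$, $u(x-ct,y)$ such that, uniformly in $y$,
\begin{equation}\label{limits}
T(-\infty,y)=1,\qquad T(+\infty,y)=0,\qquad u(\pm\infty,y)=0.
\end{equation}
Complete burning is thus part of the definition.

\subsubsection*{The moving frame}

We rescale the strip to $\Omega=\R\times(0,\pi)$ and measure $u$ and $c$ in units of $V$, where
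\begin{equation}\label{scaling}
V=\frac{2\rho L^2}{\pi^3},\qquad s=\frac1V,\qquad \ell=\frac\pi L,\qquad \Rey=\frac{V}{\sigma\ell}=\frac{2\rho L^3}{\pi^4\sigma}.
\end{equation}
In these units $s$ and $\ell$ are the scales of the laminar speed and thickness. Write $u=(\psi_y,-\psi_x)$. The velocity in the moving frame is $v=u-ce_1$, with stream function $\Psi=\psi-cy$. A front solves
\begin{align}
\cL T:=\frac\ell s\,v\cdot\nabla T-\ell^2\Delta T&=f(T),\label{Teq}\\
\Delta^2\psi&=-\frac\pi2(T_y\cos\alpha-T_x\sin\alpha)+\Rey\,\nabla\cdot\big((\iota u-ce_1)\Delta\psi\big),\label{psieq}
\end{align}
with $T_y=\psi=\Delta\psi=0$ on $\partial\Omega$. The theorems are stated in the original variables. The proofs use the rescaled ones.

\subsubsection*{The main result}

\begin{thm}\label{main}
Let $f$ satisfy \eqref{f}, let $\iota\in\{0,1\}$, and let $\delta>0$. There is $C_0=C_0(f,\delta)$ such that, whenever
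\begin{equation}\label{range}
L\ge C_0,\qquad \rho L^2\ge C_0,\qquad C_0\rho L^3\le\sigma\le\infty,\qquad|\alpha|\le1/C_0,
\end{equation}
the system \eqref{pde}--\eqref{bc} has a traveling front with
\[
\frac{\rho L^2}{82}\le c\le\frac{\rho L^2}{29}.
\]
The front satisfies $T\le e^{-\sqrt Mx}$ and has the shape of a finger: there is $h:\R\to[0,L]$ such that
\[
\sup_{x_0}\int_{x_0}^{x_0+L}\!\!\int_0^L\big|T-\mathbf 1_{\{y<h(x)\}}\big|\,dy\,dx\le\delta L^2,
\]
where $h=0$ for $x>0$, $h\ge L/4$ for $x<-0.4L$, and $h\le0.85L$ for $x\ge-\rho L^3/C_0$.
\end{thm}

The constants in the speed do not depend on $f$, and no smallness of $f$ is required. The next, much simpler, theorem shows that the order $\rho L^2$ is optimal.

\begin{thm}\label{upper}
Let $\alpha=0$, and let $\rho,L>0$ be arbitrary.
\begin{enumerate}
\item[(i)] Let $\sigma=\infty$ and $c^+=\rho L^2/10+2\sqrt M$. Every bounded solution with $T(0,\cdot)\le Ce^{-\sqrt Mx}$ satisfies $T\le Ce^{-\sqrt M(x-c^+t)}$. If $\theta_0>0$, every traveling front has $c\le c^+$.
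\item[(ii)] Let $\iota=0$, $\sigma<\infty$, and $\theta_0>0$. Every traveling front has $c\le\sqrt{\sigma\rho L}+ML+\pi/L$.
\end{enumerate}
\end{thm}

Thus, for an ignition reaction in a vertical strip at infinite Prandtl number, the supremum $c_{\max}$ of the front speeds satisfies
\[
\frac{\rho L^2}{82}\le c_{\max}\le\frac{\rho L^2}{10}+2\sqrt M\qquad\text{for }L\ge C_0,\ \rho L^2\ge C_0.
\]
The same bounds hold for the largest spreading speed of the solutions in (i), for every $f$ in \eqref{f}. This covers both $\rho\to\infty$ with $L$ fixed and $L\to\infty$ with $\rho$ fixed. By (ii), the order of the restriction on $\sigma$ in \eqref{range} cannot be improved for the linearized equation when $\rho L$ is large. We do not treat KPP reactions, the stability of the fronts, or the Navier-Stokes equation at large Reynolds number.

The idea of the proof is that, for small $s$ and $\ell$, the flame nearly follows a streamline. If the burnt region is a subgraph $\{y<h(x)\}$, then the stream function that it generates is concave in $y$. The regions bounded by its streamlines $\{\Psi=-m\}$, $m\ge0$, are then again subgraphs. We use this to set up a fixed point problem that excludes the planar front.

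In Section \ref{sec:flow}, we prove the concavity and show that the flow generated by a finger of width at least $\pi/4$ sustains that width. This is where the constant in the speed comes from.

In Section \ref{sec:finite}, we pass to a finite domain, as in \cite{BCR,Hen}. In place of a degree argument, we modify the system so that the buoyancy always comes from a finger and the recirculating fluid is always lit. Schauder's theorem then gives a solution, and the task is to show that the modifications are inactive. We begin with barriers that depend on the stream function, as in \cite{FKR}, and with the sliding method \cite{BN}.

In Section \ref{sec:flame}, we finish that task by showing that the flame remains thin along the whole finger, whose length is of order $1/s$. We borrow from Zlato\v s \cite{Z} the idea that an exponential envelope can advance only where the reaction is active, and combine it with a reflection argument like that of Jones \cite{J}. Section \ref{sec:infinite} contains the proofs of the theorems.

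\section{The Flow Generated by a Finger}\label{sec:flow}

For a bounded vector field $G$, the problem $\Delta^2\psi=\nabla\cdot G$ in $\Omega$, $\psi=\Delta\psi=0$ on $\partial\Omega$, has a unique bounded solution. It is obtained by extending $\psi$ and $G_1$ oddly, and $G_2$ evenly, across the walls. The operator $(n^2-\partial_x^2)^2$ has Green's function $n^{-3}k(nx)$, where
\[
k(z)=\tfrac14(1+|z|)e^{-|z|}.
\]
The decay of $k$, interior $W^{3,4}$ estimates, and the Sobolev embedding give
\begin{equation}\label{CZ}
\|\psi\|_{C^{2,1/2}(I_x)}\le C\sum_{i\in\mathbb Z}e^{-|i|/2}\|G\|_{L^4(I_{x+i})},\qquad I_x=[x,x+1]\times[0,\pi].
\end{equation}
We write $\cK S$ for the solution with $G=-\frac\pi2Se_2$. Explicitly,
\begin{equation}\label{KS}
\cK S=\sum_{n\ge1}\frac{\sin ny}{n^2}\int_\R k(n(x-x'))S_n(x')\,dx',\qquad S_n=\int_0^\pi S\cos ny\,dy.
\end{equation}

Let $\|S\|_*=\sup_x\|S\|_{L^1(I_x)}$. If $0\le S\le1$, $0\le c\le1$, and $\Rey$ is small, then by \eqref{CZ} and the contraction principle, equation \eqref{psieq} with $S$ in place of $T$ has a unique solution $\psi[c,S]$ in a fixed ball of $C^{2,1/2}(\overline\Omega)$. It is continuous in $c$ and in $S$ for the norm $\|\cdot\|_*$, and
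\begin{equation}\label{pert}
\|\psi[c,S]-\cK S\|_{C^{2,1/2}}\le C(\Rey+|\alpha|).
\end{equation}

\subsubsection*{Concavity of the stream function}

For measurable $h:\R\to[0,\pi]$, let $\psi^h=\cK\mathbf 1_{\{y<h(x)\}}$. Then
\[
\psi^h(x,y)=\int_\R K(x-x',y,h(x'))\,dx',\qquad K(z,y,\eta)=\sum_{n\ge1}\frac{k(nz)}{n^3}\sin ny\sin n\eta.
\]
We write $K(z,y,\eta)=\sin y\int_{|z|}^\infty J_y(t,\eta)\,dt$, where
\begin{equation}\label{Jseries}
J_y(t,\eta)=\frac t4\sum_{n\ge1}e^{-nt}\frac{\sin ny}{n\sin y}\sin n\eta,
\end{equation}
and $J_0$ is defined by continuity.

\begin{lem}\label{kernel}
For $t>0$ and $z\ne0$,
\begin{equation}\label{Jbounds}
\frac{t\sin\eta}{8(\cosh t+|\cos y\cos\eta|)}\le J_y(t,\eta)\le j(t):=\frac t{8\sinh t},\qquad -K_{yy}\ge\frac{\sin y\sin\eta}{8(\cosh z+1)}.
\end{equation}
Hence $\psi^h$ is concave in $y$ and $0\le\psi^h\le\mu\sin y$, where $\mu=2\int_0^\infty tj\,dt=\frac78\zeta(3)=1.05179\ldots$
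\end{lem}

\begin{proof}
Summing the logarithmic series gives
\[
\sum_{n\ge1}\frac{e^{-nt}}n\sin ny\sin n\eta=\frac12\artanh X,\qquad X=\frac{\sin y\sin\eta}{\cosh t-\cos y\cos\eta}.
\]
Thus $J_y\sin y=\frac t8\artanh X$. We have $X\le\artanh X\le X/\sqrt{1-X^2}\le\sin y/\sinh t$, the last step because
\[
(\cosh t-\cos y\cos\eta)^2-\sin^2y\sin^2\eta=(\cosh t\cos\eta-\cos y)^2+\sinh^2t\sin^2\eta.
\]
Finally, $-K_{yy}=\frac18(1-t\partial_t)\artanh X$ at $t=|z|$, and $X$ decreases in $t$.
\end{proof}

\subsubsection*{A finger does not pinch off}

Let $R=5/4$. For $c\ge0.191$, define $\beta\in[\frac12,\frac\pi4]$ by
\[
\sin\beta=w:=\min\Big\{\frac1{\sqrt2},\ \max\Big\{\sin\frac12,\ \frac c{0.447}\Big\}\Big\}.
\]
Then $w>0.4794$, and $c\le0.447w$ unless $w=1/\sqrt2$. Moreover,
\begin{equation}\label{gap}
cy-\mu\sin y\ge2\cdot10^{-4}\qquad\text{for }\pi-\beta\le y\le\pi.
\end{equation}
Indeed, if $w\le c/0.447$, the left side is at least $c(3\pi/4-\mu/0.447)>0.003c$. Otherwise $\beta=\frac12$, and it is at least $0.50454-0.50426$.

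\begin{prop}\label{finger}
Suppose that $h=0$ for $x>0$, that $h\le\pi-\beta$ everywhere, and that $h\ge\pi/4$ for $x<-R$. Let $U(d)=\psi^h_y(-d,0)$, and suppose that $U(0)\le c$. Then:
\begin{enumerate}
\item[(a)] $U(d)\ge U(0)+d/50$ for $0\le d\le R$;
\item[(b)] $\frac4\pi\psi^h(-d,\frac\pi4)\ge U(0)+10^{-3}$ for $d\ge R$;
\item[(c)] if $h\ge\frac12$ for $x<-d$, then $2\psi^h(-d,\frac12)\ge0.1921$.
\end{enumerate}
\end{prop}

\begin{proof}
We start from
\begin{equation}\label{rep}
\frac{\psi^h(-d,y)}{\sin y}=\int_0^\infty\!\!\int_{|z-d|}^\infty J_y(t,h(-z))\,dt\,dz.
\end{equation}
At $y=0$ the left side is $U(d)$. In particular, $U(0)\le\mu/2<0.526$. When $U(0)$ is subtracted from \eqref{rep}, the $(z,t)$-plane splits into three regions. The region $|z-d|<t<z$ contributes a gain. The region $t>\max\{z,|z-d|\}$ contributes the integral of $J_y-J_0$. The region $z<t<|z-d|$ contributes a loss of at most
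\[
N(d)=\int_0^d\min\{t,d-t\}\,j(t)\,dt\le\frac{d^2}{32}.
\]
Note that $\sin h(-z)\ge w$ for $z>R$.

(a) For $z>R$, \eqref{Jbounds} gives $J_0\ge wt/(8\cosh t+8)\ge\frac{wt}4(e^{-t}-2e^{-2t})$. The gain is therefore at least
\[
\int_{R-d}^R\int_z^\infty\frac{wt\,dt\,dz}{8\cosh t+8}\ge wd\Big(k(R)-\frac12k(2R)\Big)\ge0.06\,d.
\]
The loss is at most $0.04\,d$.

(c) Keep only $z>d$ in \eqref{rep}. We use \eqref{Jbounds} and the formula
\begin{equation}\label{integral}
\int_0^\infty\frac{t^2\,dt}{\cosh t+\cos y}=\frac{y(\pi^2-y^2)}{3\sin y}.
\end{equation}
They give $2\psi^h(-d,\frac12)\ge\frac1{24}(\pi^2-\frac14)\sin\frac12=0.19216\ldots$

(b) Let $Y(d)$ denote \eqref{rep} at $y=\pi/4$. Since $\pi/(2\sqrt2)<1.1108$, it is enough to show that
\begin{equation}\label{goal}
Y(d)-U(0)\ge0.1108\,U(0)+0.0012.
\end{equation}
The integrals below are expressed through $Q(z)=\frac14(2+z)e^{-z}$, using
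\[
\int_0^\infty(t-z)_+\frac t4e^{-nt}\,dt=n^{-3}Q(nz).
\]

\emph{The gain.} If $\sin\eta\ge w\ge\sin\frac12$, then $|\cos\frac\pi4\cos\eta|\le\frac58$, and so
\begin{equation}\label{g}
J_{\pi/4}(t,\eta)\ge wg(t),\qquad g(t)=\frac t{8\cosh t+5}\ge\frac t4\Big(e^{-t}-\frac54e^{-2t}\Big).
\end{equation}
The function $\Gamma(z)=\int_0^\infty\min\{t,z\}g(t)\,dt$ is increasing and concave, and
\begin{equation}\label{Gamma}
\Gamma(z)\ge\frac{27}{64}-Q(z)+\frac5{32}Q(2z),\qquad\Gamma(\tfrac34)\ge0.1276,\qquad\Gamma(R)\ge0.2035.
\end{equation}
Let $z_0=\max\{R,d/2\}$. The gain from $z>z_0$ is at least $wP(d)$, where $P(d)=\Gamma(z_0)+\Gamma(d-z_0)$.

\emph{The loss.} We have $N''(d)=j(d)-\frac12j(d/2)$, which is nonnegative when $\cosh(d/2)\le2$. Hence $N$ is convex on $[0,2R]$. The inequality $t/\sinh t\le1-t^2/6+7t^4/360$ gives
\[
N(d)\le\frac{d^2}{32}\Big(1-\frac{7d^2}{144}+\frac{217d^4}{86400}\Big),\qquad N(R)\le0.0455,\qquad N(2)\le0.106.
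\]
Also, $j=\frac t4\sum_{n\text{ odd}}e^{-nt}$, so that
\[
N(2z)=\sum_{n\text{ odd}}n^{-3}\Big(\frac12-2Q(nz)+Q(2nz)\Big)\le0.526-2Q(z)+Q(2z).
\]

\emph{The common region.} By \eqref{Jseries}, $|J_{\pi/4}-J_0|\le\frac t4\sum_{n\ge2}b_ne^{-nt}$, where $b_n=1-\sqrt2\sin(n\pi/4)/n\in[0,1.24]$. For given $t$, the common region has length $2(t-d/2)_+-(t-d)_+$ in $z$. This length is nonincreasing in $d$. The region thus costs at most
\[
E(d)=\sum_{n\ge2}\frac{b_n}{n^3}\big(2Q(nd/2)-Q(nd)\big)\le E(R)\le0.025.
\]
For the last bound, the terms $n=2,3,4,5$ and the sum of the others are at most $0.0137$, $0.0066$, $0.0028$, $0.0011$, and $0.0008$. We also have $E(2z)\le2.48(\zeta(3)-1)Q(2z)\le0.51\,Q(2z)$.

Altogether $Y(d)-U(0)\ge wP(d)-N(d)-E(d)$, and $wP-N$ is concave on $[R,2R]$.

\emph{Case 1: $w<1/\sqrt2$.} Here $0.1108\,U(0)\le0.0496\,w$. For $d\in[R,2]$, inequality \eqref{goal} follows by concavity from the two endpoint values
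\begin{align*}
0.4794\,(0.2035-0.0496)-0.0455-0.025&>0.003,\\
0.4794\,(0.2035+0.1276-0.0496)-0.106-0.025&>0.003.
\end{align*}
For $d\ge2$, we keep only $z>R$ in \eqref{rep} and get $Y(d)\ge w(\Gamma(\infty)+\Gamma(\frac34))\ge0.549w$. Then $\frac4\pi\psi^h(-d,\frac\pi4)\ge0.494w\ge c+0.02$, which gives (b) directly.

\emph{Case 2: $w=1/\sqrt2$.} The right side of \eqref{goal} is less than $0.06$. For $d\in[R,2R]$, we use concavity and
\[
0.7071\cdot0.2035-0.0455-0.025>0.07,\qquad0.7071\cdot0.407-\tfrac{25}{128}-0.025>0.06.
\]
For $d=2z\ge2R$ we have $Q(2z)\le0.4\,Q(z)$, and hence
\[
wP-N-E\ge0.07+0.58\,Q(z)-1.3\,Q(2z)\ge0.07.\qedhere
\]
\end{proof}

Far from the tip, simpler bounds suffice. If $\sin h\ge w'$ on all of $\R$, then \eqref{Jbounds}, \eqref{integral}, \eqref{g}, and \eqref{Gamma} give
\begin{equation}\label{body}
\psi^h(x,\tfrac\pi4)\ge0.58\,w',\qquad\text{and}\qquad\psi^h(x,\tfrac\pi4)\ge0.596\,w'\ \text{ if }w'\ge\sin\tfrac12.
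\end{equation}

\section{The Problem in a Finite Domain}\label{sec:finite}

Let $\Omega_a=[-a,a]\times[0,\pi]$. A function $T:\Omega_a\to[0,1]$ is extended by $1$ for $x<-a$ and by $0$ for $x>a$. The modified problem involves small constants $\eps_0$, $b$, and $\delta$, which will be fixed in this order.

For $c\in[0.191,1]$, let $R_c=R\min\{1,1000(c-0.191)\}$. Let $h_{\min}$ equal $\pi/4$ for $x<-R$, equal $1/2$ for $-R\le x<-R_c$, and vanish elsewhere. We associate a finger to $(c,T)$ by
\begin{equation}\label{h}
h(x)=\mathbf 1_{\{x\le0\}}\max\Big\{\int_0^\pi T(x,y)\,dy,\ h_{\min}(x)\Big\},\qquad T^0=\mathbf 1_{\{y<h(x)\}}.
\end{equation}
The flow is driven by a temperature that is forced to stay close to this finger:
\[
S=T^0+\min\Big\{1,\frac\delta{\|T-T^0\|_*}\Big\}(T-T^0),\qquad\psi=\psi[c,S].
\]
Let $\theta_1=(1+\theta_0)/2$, and let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,b]$ and $\chi=1$ on $[2b,\infty)$. The problem is
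\begin{equation}\label{mod}
\begin{gathered}
\cL T=F:=f(T)+\chi(\Psi)(\theta_1-T)_+\quad\text{in }\Omega_a,\\
T(-a,y)=1,\qquad T(a,y)=0,\qquad T_y=0\ \text{ for }y=0,\pi,\\
c=\max\{0.191,\ \psi^h_y(0,0)+\eps_0\}.
\end{gathered}
\end{equation}
We will have $\eps_0<10^{-3}$. Since $\psi^h_y(0,0)\le\mu/2$, every solution has $0.191\le c\le0.527$.

\begin{lem}\label{exist}
If $\Rey$ is small, \eqref{mod} has a solution with $T\in C^2(\Omega_a)$ and $0\le T\le1$.
\end{lem}

\begin{proof}
Given $c\in[0.191,1]$ and a continuous $T:\Omega_a\to[0,1]$, form $h$, $\psi$, $\cL$, and $F$. Let $c'$ be the right side of the last line of \eqref{mod}. Let $T'$ solve $(\cL+M+1)T'=F+(M+1)T$ with the stated boundary conditions. The right side lies in $[0,M+1]$, so $0\le T'\le1$. Reflection across the walls removes the corners, and elliptic estimates show that $(c,T)\mapsto(c',T')$ is continuous and compact. Schauder's theorem gives a fixed point, which is $C^2$ by elliptic regularity.
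\end{proof}

The goal of this section and the next is the following proposition.

\begin{prop}\label{inactive}
There are $\eps_0,b,\tau_0>0$ with the following property. For every sufficiently small $\delta>0$ there are $s_*,\tau_*>0$ such that, if $s,\ell\le s_*$, $\Rey,|\alpha|\le\delta$, and $a\ge s^{-2}$, then every solution of \eqref{mod} satisfies
\begin{enumerate}
\item[(i)] $T\le\exp(-\eps_0x/(4s\ell))$ for $x\ge0$, and $h\le0.85\pi$ for $x\ge-\tau_0/s$;
\item[(ii)] $T\ge\theta_1$ wherever $\Psi\ge b$, and wherever $x\le-\tau_*/s$;
\item[(iii)] $\|T-T^0\|_*<\delta$.
\end{enumerate}
In particular, $S=T$ and $F=f(T)$.
\end{prop}

To prove it, fix $\delta$ and take any sequence of such solutions with $s,\ell\to0$ and $c\to\bar c$. It is enough to show that (i)--(iii) eventually hold along a subsequence, with $\tau_*$ independent of the sequence. We suppress the index. Limits refer to this sequence, and estimates are asserted for all sufficiently late terms. The constants $C$, $C_1$, $\gamma$, and $\tau_0$ do not depend on $\delta$ or $b$. Starred constants may depend on $\delta$.

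We use the slow variable $\tau$, the streamline label $q$, and the mean velocity $W$:
\[
\tau=-sx,\qquad q=-\Psi,\qquad W=\Psi/y.
\]
Thus $q=0$ on $y=0$ and $q=c\pi$ on $y=\pi$. A statement about $T$ on a subset of the $(\tau,q)$-plane refers to its preimage in $\Omega_a$. We call a point of this plane \emph{hot} if $T\to1$ uniformly on some neighborhood of it, and \emph{cold} if $T\to0$ uniformly on some neighborhood of it.

By \eqref{CZ} and \eqref{pert}, $\psi-\psi^h$ is $O(\delta^{1/4})$ in $C^{2,1/2}$. It vanishes on $y=0$, as does its second $y$-derivative. Hence, with $W^h=\psi^h/y-c$ and $\delta'=C\delta^{1/4}$,
\begin{equation}\label{close}
\|\psi-\psi^h\|_{C^2}\le\delta',\qquad|W-W^h|\le\delta',\qquad|W_y-W^h_y|\le\delta'y^{1/2}.
\end{equation}
In particular, $q<\pi$. Concavity gives $\psi^h_y\le\psi^h/y$. For $x\ge0$ it also gives $\psi^h_y(x,y)\le\psi^h_y(x,0)\le\psi^h_y(0,0)$, since $J_0\ge0$. Therefore
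\begin{equation}\label{down}
v_1\le-\frac q\pi+2\delta'\ \text{ where }q>0,\qquad v_1\le-\frac{\eps_0}2\ \text{ where }x\ge0.
\end{equation}

\subsubsection*{Upper bounds on the temperature}

At an extremum on a wall where the normal derivative vanishes, the second derivative test holds just as in the interior. We use this without further comment.

\begin{lem}\label{MP}
Let $O$ be relatively open in $(-a,a)\times[0,\pi]$. Suppose that $v_1\le-\kappa$ on $O$, with $\kappa>0$ fixed. Let $\Theta$ satisfy $\cL\Theta\le M\Theta$ where $\Theta>0$, and let its outward normal derivative on the walls be nonpositive. Let
\[
H=\exp\Big(\frac{\kappa(\tau-\tau')}{2s^2\ell}\Big),
\]
where $\tau'=+\infty$, that is $H=0$, is allowed. If $\Theta\le H$ on the relative boundary of $O$, including any part in $x=\pm a$, then $\Theta\le H$ in $O$.
\end{lem}

\begin{proof}
For finite $\tau'$ we have $\cL H\ge\kappa^2H/(4s^2)>MH$. So $\Theta/H$ has no positive local maximum in $O$. For the remaining case, let $\tau'\to\infty$.
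\end{proof}

Applied to $\Theta=T$ on $\{x>0\}$, this gives the first bound in Proposition \ref{inactive}(i).

To control the spreading across streamlines, we use
\[
B_{\lambda,A,q_0}=e^{\lambda(q_0+A\tau-q)/\ell}+e^{\lambda(q_0+A\tau+q-2c\pi)/\ell}.
\]
This function satisfies the Neumann condition on $y=\pi$. Since $v\cdot\nabla q=0$ and $v\cdot\nabla\tau=-sv_1$,
\begin{equation}\label{barrier}
\cL B\ge(\lambda A\kappa-C_1\lambda^2-C_1\lambda\ell)B\qquad\text{where }v_1\le-\kappa.
\end{equation}
We use it only on sets of the form $\{q>q_0+A\tau\}$ on which $q_y=-v_1>0$. On such a set $q\le c\pi$, so the second term of $B$ is at most the first.

\begin{lem}\label{crude}
Let $q_0,\kappa>0$ and $A\kappa\ge M+2C_1$. If $v_1\le-\kappa$ on $O=\{x<1,\ q>q_0+A(\tau+s)\}$, then $T\le2\exp\big((q_0+A(\tau+s)-q)/\ell\big)$ for $x\le1$.
\end{lem}

\begin{proof}
Let $B=B_{1,A,q_0+As}$. On $O$ we have $F=f(T)\le MT$ and $\cL B\ge MB$. The set $O$ does not reach $x=-a$, because $q<\pi$. On its boundary, either $B\ge1$, or $x=1$ and $T\le e^{-\eps_0/(4s\ell)}\le e^{-\pi/\ell}\le B$. Apply Lemma \ref{MP} to $T-B$. Outside $O$ the bound is trivial.
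\end{proof}

\subsubsection*{The shape of the streamlines}

Set $q_*=\delta^{4/3}$ and $\gamma_*=q_*/\pi$.

\begin{lem}\label{geometry}
There are $\eps_0,\tau_0,\gamma\in(0,1)$ such that, for small $\delta$, the following hold in $\{\tau\le\tau_0\}$.
\begin{enumerate}
\item[(a)] $h\le\pi-\frac12+o(1)$, and $\Psi(x,h_{\min}(x))>0$ wherever $h_{\min}(x)>0$.
\item[(b)] $v_1\le-\gamma_*$ wherever $q\ge q_*$.
\item[(c)] $\Psi_y(x,0)>0$ for $x\le-1$. Where $|\Psi|\le\gamma$, we have $|\nabla\Psi|\ge\gamma$ if $x\le-1$, and $|\nabla\Psi|\ge\gamma|\Psi|$ if $x\le0$.
\item[(d)] The area of $\{|\Psi|\le2q_*\}\cap I_x$ is at most $Cq_*\log(1/q_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{down}, Lemma \ref{crude} applies with $q_0=10^{-4}$ and $\kappa=10^{-5}$. Choose $\tau_0<1$ with $4A\tau_0\le10^{-4}$. By \eqref{gap} and Lemma \ref{kernel}, $q\ge2\cdot10^{-4}-\delta'$ for $y\ge\pi-\beta$. So $T\to0$ uniformly on $\{y\ge\pi-\beta,\ \tau\le2\tau_0\}$, and $h\le\pi-\beta+o(1)$ for $\tau\le2\tau_0$. By \eqref{CZ}, replacing $h$ with $\min\{h,\pi-\beta\}$ changes $\psi^h$ by $o(1)$ in $C^2(\{\tau\le\tau_0\})$. The conclusions of Proposition \ref{finger} therefore hold for $\psi^h$ in this region, up to $o(1)$.

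Part (a) of that proposition gives $\psi^h_{xy}(0,0)\le-0.02+o(1)$. By H\"older continuity and \eqref{close}, there is an absolute constant $\eps_1\le0.05$ such that
\begin{equation}\label{tip}
\psi_{xy}\le-0.01,\quad\text{and hence}\quad W_x\le-0.01,\qquad\text{on }[-\eps_1,0]\times[0,\eps_1].
\end{equation}
We fix $\eps_0=\eps_1/100$.

If $c=0.191$, then $R_c=0$. Proposition \ref{finger}(c) and concavity then give $\psi^h_y(0,0)>c$, which contradicts \eqref{mod}. Thus $c=\psi^h_y(0,0)+\eps_0$. Now Proposition \ref{finger}(b) gives $\Psi(x,\pi/4)>0$ for $x\le-R$. If $R_c<R$, then $c<0.192$, and Proposition \ref{finger}(c) gives $\Psi(x,1/2)>0$ for $x\le-R_c$. This proves (a). Parts (a) and (b) of the proposition, with concavity, also give
\begin{equation}\label{wall}
\Psi_y(x,0)\ge\eps_0/2\qquad\text{for }x\le-\eps_1.
\end{equation}

For $x\ge0$, assertions (b) and (d) follow from \eqref{down}, so let $x\le0$. On $[x-R-1,x-R]$ the function $\sin h$ is bounded below. By \eqref{Jbounds}, $\psi^h_{yy}\le-C^{-1}\sin y$. Since $W^h_y=y^{-2}\int_0^yy'\psi^h_{yy}\,dy'$, we obtain
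\begin{equation}\label{Wy}
W_y\le-y/C+\delta'y^{1/2}.
\end{equation}
Recall that $v_1=\Psi_y=W+yW_y$, and suppose that $q\ge q_*$. If $y\ge(C\delta')^2$, then $W_y\le0$ and $v_1\le W\le-\gamma_*$. Otherwise $y\le C\delta^{1/2}$, and $v_1\le-\delta^{5/6}/C+C\delta\le-\gamma_*$. This proves (b).

By \eqref{wall}, there is an absolute $y_1\le\eps_1$ such that $\Psi_y\ge\eps_0/4$ for $y\le y_1$ and $x\le-\eps_1$. For $y\ge y_1$, \eqref{Wy} gives $\Psi_y\le|\Psi|/y_1-y_1^2/C$. This is below a negative constant when $|\Psi|$ is small. In the remaining box $[-\eps_1,0]\times[0,y_1]$, \eqref{tip} gives $-\Psi_x\ge y/100\ge|\Psi|/C$. These three bounds prove (c). They also prove (d), since the box contributes at most $C\int_0^1\min\{1,q_*/y\}\,dy$.
\end{proof}

This completes the proof of Proposition \ref{inactive}(i). Fix $A^*\ge2\pi/\tau_0$ with $A^*\gamma_*\ge M+2C_1$. Lemmas \ref{crude} and \ref{geometry}(b) give
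\begin{equation}\label{cold}
T\le2\exp\big((q_*+A^*(\tau+s)-q)/\ell\big)\qquad\text{for }x\le1.
\end{equation}

\subsubsection*{Lower bounds on the temperature}

\begin{lem}\label{upgrade}
We have $T\to1$ uniformly on $\{\Psi\ge3b\}$. If $T\ge\theta$ on an open set $X$ of the $(\tau,q)$-plane, with $\theta>\theta_0$ fixed, then every point of $X$ is hot.
\end{lem}

\begin{proof}
We begin with the second claim. Choose a smooth $\Pi(\tau,q)\in[0,2]$ that vanishes near the given point and equals $2$ outside a compact subset of $X$. We arrange that $\Pi_q=0$ near the lines $q=0$ and $q=\bar c\pi$, so that $\Pi$ satisfies the Neumann conditions. We may assume that $\{\Pi=0\}$ has nonempty preimage. Then the minimum of $T+\Pi$ is attained in $X$. At that point $F=\cL T\le-\cL\Pi=O(\ell)$, which forces $T\to1$ there. Hence $\min(T+\Pi)\to1$.

For the first claim, take $\Pi=\Pi(q)$ equal to $0$ for $q\le-3b$ and to $2$ for $q\ge-2b$. At the minimum, either $x=-a$ and $T=1$, or $f(T)+(\theta_1-T)_+=O(\ell^2)$.
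\end{proof}

\begin{lem}\label{sub}
For each $\theta\in(\theta_0,1)$ there are $\Lambda=\Lambda(\theta)$ and a nonincreasing $\phi\in C^2((-\infty,0])$, equal to $\theta$ on $(-\infty,-\Lambda]$ and vanishing only at $0$, with the following property. For each $\kappa>0$ there is $A(\theta,\kappa)>0$ such that, if $r$ is a function with $r''$ bounded, then $\Phi=\phi\big((\pm q-r(\tau))/\ell\big)$ satisfies $\cL\Phi<f(\Phi)$ wherever $|\nabla\Psi|\ge\kappa$ and $|r'|\le A(\theta,\kappa)$. The inequality also holds wherever $\Phi=\theta$.
\end{lem}

\begin{proof}
A computation gives
\[
\cL\Phi=r'v_1\phi'-|{\pm\nabla q}+sr'e_1|^2\phi''+O(\ell)\phi'.
\]
Take $\phi=\phi_1(\cdot/\Lambda)$, where $\phi_1$ is a fixed profile with $\phi_1''>0$ on the compact set $\{\phi_1\le(\theta+\theta_0)/2\}$. Off that set $f(\Phi)$ is bounded below, and it dominates $\cL\Phi$ once $\Lambda$ is large and $|r'|\le1$. On that set the term with $\phi''$ makes $\cL\Phi$ negative, once $|r'|$, $s$, and $\ell$ are small.
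\end{proof}

We can now fix the remaining constants:
\[
A_0=\min\{A(\theta_1,\gamma),\gamma/\tau_0\},\qquad\tau_1=\tau_0/4,\qquad q_1=A_0\tau_1/2,\qquad b=A_0\tau_0/20.
\]
The next lemma says that the finger is burnt and that it ignites the stream passing it.

\begin{lem}\label{core}
Every point with $0\le\tau\le\tau_1$ and $q<A_0\tau$ is hot.
\end{lem}

\begin{proof}
Let $(\tau',q')$ be such a point. For small $\eps>0$ there is a smooth $r:\R\to[-3b,\gamma/4]$ with
\[
|r'|\le A_0,\qquad r=-\eps\ \text{ for }\tau\le\eps,\qquad r(\tau')>q',\qquad r=-3b\ \text{ for }\tau\ge\tau_0.
\]
For $\lambda\in[0,1]$, let $r_\lambda=\lambda r-3b(1-\lambda)$ and $\Phi_\lambda=\phi((q-r_\lambda(\tau))/\ell)$, with $\theta=\theta_1$. We claim that $T>\Phi_\lambda$ on the compact set $\{q\le r_\lambda(\tau)\}$. This set avoids $x\ge0$ and $y=\pi$, and $T>0$ on it by the strong maximum principle.

For $\lambda=0$ the claim holds by Lemma \ref{upgrade}. At the first $\lambda$ for which it fails, $T-\Phi_\lambda$ has a zero minimum at a point where $\Phi_\lambda>0$. By Lemma \ref{upgrade}, this point has $\tau<\tau_0$. Lemmas \ref{sub} and \ref{geometry}(c) give $\cL\Phi_\lambda<f(\Phi_\lambda)$ there. Indeed, if $\Phi_\lambda<\theta_1$, we use $\kappa=\gamma$ when $\tau\ge\eps$, and we use $\kappa=\gamma\eps$ and $r_\lambda'=0$ when $\tau\le\eps$. If the point lies on $y=0$, then $\tau>\eps$, so that $\partial_y\Phi_\lambda\ge0$. Minimality then forces $\partial_y\Phi_\lambda=0$. In all cases $\cL T\le\cL\Phi_\lambda<f(T)$, a contradiction.

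Thus $T\ge\theta_1$ near $(\tau',q')$, and Lemma \ref{upgrade} applies.
\end{proof}

For small $\delta$, \eqref{down} and Lemma \ref{geometry}(b) show that $v_1\le-\gamma_*$ on
\[
\cG=\{0<\tau<\tau_0,\ q>q_*\}\cup\{\tau>0,\ q>q_1\}.
\]
In this region a flame spreads outward as it is carried downstream.

\begin{lem}\label{spread}
Let $\theta\in(\theta_0,1)$, $\Lambda=\Lambda(\theta)$, and $A=A(\theta,\gamma_*)$. Suppose that $T\ge\theta$ on $\{\tau=\tau',\ |q-q'|\le\Lambda\ell\}$, where $(\tau',q')\to(\hat\tau,\hat q)\in\cG$ and $\hat q<\bar c\pi$. Then every point with $\hat q<q<\hat q+A(\tau-\hat\tau)$ is hot, provided that $\tau<\tau_0$ or $\hat q>q_1$. If $\hat q>q_1$, then $T\ge\theta$ on all of $\{q'\le q\le q'+A(\tau-\tau')\}$.
\end{lem}

\begin{proof}
For $\tau\ge\tau'$, let
\[
\Phi=\phi\Big(\frac{q'-q}\ell-\Lambda\Big)\ \text{ for }q\le q',\qquad\Phi=\phi\Big(\frac{q-q'-A(\tau-\tau')}\ell-\Lambda\Big)\ \text{ for }q\ge q'.
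\]
Where it is positive, this function is $C^2$, is a subsolution in $\cG$, and has $\Phi_y\le0$ on $y=\pi$. Apply Lemma \ref{MP} to $\Phi-T$. If $\hat q>q_1$, use $O=\{\tau>\tau',\ \Phi>0\}$ and $H=0$, recalling that $T=1$ at $x=-a$. This gives $T\ge\Phi$. Otherwise cut $O$ off at $\tau=\tau_0$, and take the $H$ that equals $1$ there. This gives $T\ge\Phi-o(1)$ locally uniformly in $\tau<\tau_0$. Lemma \ref{upgrade} finishes the proof.
\end{proof}

Let $A_*=A(\theta_1,\gamma_*)$ and $\tau_*=\tau_1+\pi/A_*$.

\begin{cor}\label{enclosed}
We have $T\ge\theta_1$ on $\{\tau\ge\tau_1,\ q\le\frac32q_1+A_*(\tau-\tau_1)\}$, and $T\to1$ uniformly on $\{\tau\ge\tau_*\}$. In particular, Proposition \ref{inactive}(ii) holds.
\end{cor}

\begin{proof}
By Lemma \ref{core}, we may apply Lemma \ref{spread} at $(\tau_1,\frac32q_1)$. This covers the part where $q\ge\frac32q_1$. The rest is $\{\tau>\tau_1,\ q<\frac32q_1\}$. On its relative boundary $T\ge\theta_1$, and $\cL T\ge0$ inside, so the minimum principle applies. Since $q<\pi$, Lemma \ref{upgrade} gives $T\to1$ on the whole section $\tau=\tau_*$. The minimum principle extends this to $\tau\ge\tau_*$. Finally, the part of $\{\Psi\ge b\}$ with $\tau\le\tau_1$ has $\tau\ge0$ and is covered by Lemma \ref{core}.
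\end{proof}

\section{The Location of the Flame}\label{sec:flame}

Our upper and lower barriers move at different speeds, and so far $T$ is uncontrolled between them. In this section we show that the burnt and fresh fluid are separated, at each $\tau$, by a single streamline.

\subsubsection*{A one-dimensional limit}

\begin{lem}\label{blowup}
Let $(\tau_P,q_P)$ be the coordinates of points $P\in\Omega_a$, and suppose that they converge to a point of $\cG$. Extend the solution by reflection across $y=\pi$, and regard $T$ as a function of $\vartheta=(\tau-\tau_P)/\ell$ and $\xi=(q-q_P)/\ell$. A subsequence converges locally uniformly on $\R^2$ to a strong solution of
\[
Z_\vartheta=\bar D(\vartheta)Z_{\xi\xi}+\bar g(\vartheta)f(Z),
\]
where $\bar D$ and $\bar g$ are measurable and lie between positive constants.
\end{lem}

\begin{proof}
Since $q_y\ge\gamma_*$ in $\cG$, the pair $(\vartheta,\xi)$ is a system of coordinates on sets that exhaust $\R^2$. With $\nabla_s=(s\partial_\vartheta,\partial_\xi)$, the equation becomes
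\[
T_\vartheta=\nabla_s\cdot(D\nabla_sT)+gf(T),\qquad g=\frac1{q_y},\qquad D=g\begin{pmatrix}1&-q_x\\-q_x&|\nabla q|^2\end{pmatrix}.
\]
The matrix $D$ is uniformly elliptic, and $|\nabla_sD|+|\nabla_sg|\le C_*\ell$.

Let $\omega$ be a cutoff function. Testing with $\omega^2T$ bounds $\nabla_sT$ in $L^2_{loc}$. Differentiating in $\xi$ and testing with $\omega^2T_\xi$ bounds $\nabla_sT_\xi$ in $L^2_{loc}$. The equation then bounds $T_\vartheta-s^2gT_{\vartheta\vartheta}$ in $L^2_{loc}$. Multiply this expression by $\omega^2T_\vartheta/g$ and integrate by parts. Since $sT_\vartheta$ is already controlled, we obtain a bound for $T_\vartheta$ in $L^2_{loc}$.

In one space dimension, $L^2$ bounds on $T$, $T_\vartheta$, and $T_{\xi\xi}$ imply a H\"older bound \cite[Ch.~II, Lemma 3.3]{LSU}. So a subsequence converges locally uniformly. The coefficients $D_{22}$ and $g$ differ locally by $O(\ell)$ from their values at $\xi=0$. Let $\bar D$ and $\bar g$ be weak-$*$ limits of those values, and pass to the limit in the weak formulation.
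\end{proof}

\subsubsection*{Heat cannot cross a streamline without igniting it}

Call a triple $(\tau',q_0,A)$ of positive rationals \emph{admissible} if $A\le1$, $q_0>q_*$, $q_0+A\tau'<\bar c\pi$, and either $\tau'\le\tau_1$ or $q_0>q_1$.

\begin{lem}\label{alternative}
After passing to a subsequence, one of the following holds for each admissible triple.
\begin{enumerate}
\item[(a)] Some point of the segment $\{0<\tau\le\tau',\ q=q_0+A\tau\}$ is a limit of hot points.
\item[(b)] Every point with $\tau>0$ and $q>q_0+A\tau'+A^*(\tau-\tau')_+$ is cold.
\end{enumerate}
\end{lem}

\begin{proof}
By a diagonal argument it is enough to treat one triple. By \eqref{barrier}, there are small $\lambda\in(0,1)$ and $\nu\in(0,M)$ such that $B=B_{\lambda,A,q_0}$ satisfies $\cL B\ge\nu B$ in $\cG$. By \eqref{f}, there is $\theta\in(\theta_0,1)$ such that $f(T)\le\nu T$ on $[0,\theta]$. Let
\[
O=\{0<\tau<\tau',\ q>q_0+A\tau\}\subset\cG.
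\]
We have $T\le B$ on the side $q=q_0+A\tau$. By \eqref{cold}, the same is true on the side $\tau=0$.

\emph{Case 1: along a subsequence, $T\ge\theta$ somewhere in $\overline O$.} Let $P$ be such a point with $\tau_P$ minimal. By \eqref{cold}, $\tau_P$ is bounded away from zero. Lemma \ref{MP}, applied to $T-B$ in $O\cap\{\tau<\tau_P\}$, gives for $\vartheta<0$
\[
T\le2e^{-\lambda d_P}e^{\lambda(A\vartheta-\xi)}+e^{\gamma_*\vartheta/(2s^2)},\qquad d_P=\frac{q_P-q_0-A\tau_P}\ell\ge0.
\]
Let $Z$ be the limit from Lemma \ref{blowup}. It is continuous and $Z(0,0)\ge\theta$, so $d_P$ stays bounded. Thus $(\tau_P,q_P)$ converges to a point of the segment in (a), away from the wall, and
\[
Z(\vartheta,\xi)\le2e^{\lambda(A\vartheta-\xi)}\qquad\text{for }\vartheta\le0.
\]

We claim that $Z(0,\cdot)$ is nonincreasing. Fix $\xi_0$ and let
\[
I(\vartheta)=\int_0^\infty\big(Z(\vartheta,\xi_0+\xi)-Z(\vartheta,\xi_0-\xi)\big)_+^2\,d\xi.
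\]
Then $I(\vartheta)=O(e^{2\lambda A\vartheta})$ as $\vartheta\to-\infty$. The limit equation is invariant under reflection in $\xi$, so the energy inequality gives $I'\le2\bar g\,M(\vartheta)I$. Here $M(\vartheta)$ is the Lipschitz constant of $f$ on $[0,\sup_{\xi\ge\xi_0}Z(\vartheta,\xi)]$. Since $f'(0)=0$, it tends to zero as $\vartheta\to-\infty$. Gr\"onwall's inequality, started from $\vartheta\to-\infty$, yields $I(0)=0$. This proves the claim.

It follows that $Z(0,\xi)\ge\theta$ for all $\xi\le0$. Fix $\theta'\in(\theta_0,\theta)$. Then $T\ge\theta'$ on $\{\vartheta=0,\ -2\Lambda(\theta')\le\xi\le0\}$, and Lemma \ref{spread} gives (a).

\emph{Case 2: $T<\theta$ on $\overline O$.} Fix $\tau''\in(0,\tau')$. Lemma \ref{MP} gives $T\le B+H$ in $O$. For $\tau\le\tau''$ we have $H\le e^{-\pi/\ell}\le B$, and so $T\le2B$ there. Next consider
\[
O'=\{\tau>\tau'',\ q>q_0+A\tau'+A^*(\tau-\tau'')\}.
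\]
This set lies in $\{\tau<\tau''+\tau_0/2\}$, and hence in $\cG$ by admissibility. On it $B\to0$ uniformly, so $f(2B)\le2\nu B$. Let $B'=B_{1,A^*,\,q_0+A\tau'-A^*\tau''}$ and $\Theta=T-2B-B'$. Where $\Theta>0$,
\[
\cL\Theta\le f(T)-f(2B)-MB'\le M\Theta.
\]
Also $\Theta\le0$ on the relative boundary of $O'$. By Lemma \ref{MP}, $T\le2B+B'$ in $O'$. Since $\tau''<\tau'$ is arbitrary, (b) follows.
\end{proof}

We work along this subsequence from now on. For $\bar\tau\in[0,\infty)$, set
\[
m=\sup\big(\{q_*\}\cup\{q\le\bar c\pi:(\tau,q)\text{ is hot for some }0<\tau<\bar\tau\}\big).
\]
By Lemma \ref{core}, $m\ge2q_1$ if $\bar\tau>\tau_1$.

\begin{cor}\label{sharp}
The point $(\bar\tau,q)$ is cold if $q>m$. It is hot if $q<m$, except possibly when $\bar\tau\le\tau_1$ and $0\le q\le q_*$.
\end{cor}

\begin{proof}
For $\bar\tau=0$ this follows from \eqref{cold} and Lemma \ref{core}. Let $\bar\tau>0$.

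Suppose that $q>m$. We may assume that $q\le\bar c\pi$, since small neighborhoods of other points have empty preimage. For admissible triples with $\tau'<\bar\tau$ and $m<q_0<q$, alternative (a) contradicts the definition of $m$. So (b) holds. Taking $\tau'$ close to $\bar\tau$ and $A$ small, we see that $(\bar\tau,q)$ is cold.

Suppose that $q<m$. In view of Lemmas \ref{core} and \ref{upgrade} and Corollary \ref{enclosed}, we may assume that $q>q_*$ if $\bar\tau\le\tau_1$, and that $q>q_1$ if $\bar\tau>\tau_1$. There is a hot point $(\tau'',q'')$ with $0<\tau''<\bar\tau$ and $q<q''\le\bar c\pi$. Choose an admissible triple with
\[
\tau''<\tau'<\bar\tau,\qquad q-A_*(\bar\tau-\tau')<q_0<q_0+A\tau'<q.
\]
Alternative (b) would make $(\tau'',q'')$ cold. So (a) holds, and it provides a hot point $(\hat\tau,\hat q)\in\cG$ with $\hat q<q<\hat q+A_*(\bar\tau-\hat\tau)$. We may take $\hat q>q_1$ if $\bar\tau>\tau_1$. By Lemma \ref{spread}, $(\bar\tau,q)$ is hot.
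\end{proof}

\subsubsection*{The modifications are inactive}

\begin{proof}[Proof of Proposition \ref{inactive}]
Only (iii) remains. If it fails along the sequence, there are points $\bar x$ with $\|T-T^0\|_{L^1(I_{\bar x})}\ge\delta/2$. By (i), we cannot have $\bar x\ge0$. By Corollary \ref{enclosed}, $-s\bar x$ is bounded. We may therefore assume that $-s\bar x\to\bar\tau\in[0,\infty)$. Let $m$ be as above.

For $x$ at bounded distance from $\bar x$, we have $q(x,0)=0<m$, and $q_y\ge\gamma_*$ wherever $q\ge m$. Hence $\{q<m\}$ is a subgraph $\{y<\eta(x)\}$, up to a null set. Corollary \ref{sharp}, the bound $q_y\ge\gamma_*$ in $\cG$, and Lemma \ref{geometry}(d) give
\begin{equation}\label{L1}
\big\|T-\mathbf 1_{\{y<\eta\}}\big\|_{L^1(I_{\bar x})}\le Cq_*\log(1/q_*)+o(1).
\end{equation}

We claim that $\eta\ge h_{\min}$ on $[\bar x,\bar x+1]$. For $\bar\tau\le\tau_1$ this follows from Lemma \ref{geometry}(a). Let $\bar\tau>\tau_1$, and suppose that $\eta(x)<\pi/4$ at some such $x$. Then
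\begin{equation}\label{thin}
\psi^h(x,\pi/4)\le c\pi/4-m+\delta'\le0.414+\delta'.
\end{equation}
For $x'$ at bounded distance from $\bar x$, Corollary \ref{sharp} gives $\pi/4\le h(x')\le\max\{\eta(x'),\pi/4\}+o(1)$. If $\eta(x')>3\pi/4$, then $q(x',\eta(x'))\le m$ and Lemma \ref{kernel} give $\mu\sin\eta(x')\ge3c\pi/4-m-\delta'$. In all cases,
\[
\sin h(x')\ge\min\Big\{\frac1{\sqrt2},\ \frac{3c\pi/4-m}\mu\Big\}-\delta'-o(1).
\]
By \eqref{CZ}, the values of $h$ far from $\bar x$ have a negligible effect. So \eqref{body} yields
\[
\psi^h(x,\pi/4)\ge\min\big\{0.42,\ 0.55\,(3c\pi/4-m)\big\}-\delta'-o(1).
\]
Since $0.55\,(3c\pi/4-m)\ge c\pi/4-m+0.09$, this contradicts \eqref{thin}. The claim follows.

For $x\le0$, the claim and \eqref{h} give $|h-\eta|\le\int_0^\pi|T-\mathbf 1_{\{y<\eta\}}|\,dy$. If $I_{\bar x}$ meets $\{x>0\}$, then $m=q_*$, and \eqref{down} gives $|h-\eta|=\eta\le2q_*/\eps_0$ there. With \eqref{L1}, we conclude that
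\[
\frac\delta2\le\|T-T^0\|_{L^1(I_{\bar x})}\le C\delta^{4/3}\log(1/\delta)+o(1).
\]
The constant $C$ does not depend on $\delta$, so this is impossible for small $\delta$.
\end{proof}

\section{Solutions on the Infinite Strip}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\delta$ is small. By \eqref{scaling}, if $C_0$ is large, then \eqref{range} implies the conditions on $s$, $\ell$, $\Rey$, and $\alpha$ in Proposition \ref{inactive}. Fix these parameters. For every $a\ge s^{-2}$, Lemma \ref{exist} gives a solution of \eqref{mod}. By the proposition, it solves the unmodified equations \eqref{Teq} and \eqref{psieq} in $\Omega_a$.

The functions $\psi$ are bounded in $C^{2,1/2}$ uniformly in $a$. By Schauder estimates, so are the functions $T$. Along a sequence $a\to\infty$ we obtain a solution $(c,T,\psi)$ on $\Omega$ with $0.191\le c\le0.527$. Elliptic regularity for $\Delta\psi$ shows that it is classical. The pressure can be recovered because $\Omega$ is simply connected. The bounds of Proposition \ref{inactive} pass to the limit, with $h$ given by \eqref{h} and with $\|T-T^0\|_*\le\delta$.

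We check \eqref{limits}. The limit of $T$ on the right follows from (i). Integrating \eqref{Teq} over long rectangles, we find that $\int_\Omega f(T)<\infty$, since the boundary terms are bounded. As $T$ is Lipschitz, $f(T)\to0$ uniformly as $x\to-\infty$. By (ii), $T\ge\theta_1>\theta_0$ there, and hence $T\to1$. Any limit of translates of $\psi$ toward $x=\pm\infty$ solves \eqref{psieq} with constant $T$ and lies in the ball where solutions are unique. It therefore vanishes, and $u\to0$.

Finally, we return to the original variables. The speed lies between $0.191V>\rho L^2/82$ and $0.527V<\rho L^2/29$. Bound (i) becomes $T\le e^{-\eps_0Vx/4}$ for $x\ge0$, and $\eps_0V/4\ge\sqrt M$ for large $C_0$. The statements about $h$ follow from \eqref{h}, (i), and (iii), since $R/\pi<0.4$ and the rescaled distance $\tau_0/s$ corresponds to $2\tau_0\rho L^3/\pi^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
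(i) In the rescaled variables $\psi=\cK T$. Since $0\le T\le1$, Parseval's identity gives $\sum_{n\ge1}T_n^2\le\pi^2/8$. By \eqref{KS}, the Cauchy-Schwarz inequality, and $k(nz)\le k(z)$,
\[
|\psi_y|\le\frac\pi{\sqrt6}\cdot\frac\pi{\sqrt8}\int_\R k\,dz=\frac{\pi^2}{\sqrt{48}}.
\]
In the original variables this gives $|u_1|\le\rho L^2/10$. Hence $Ce^{-\sqrt M(x-c^+t)}$ is a supersolution, which proves the first claim.

Suppose that $\theta_0>0$ and that a front has $c>c^+$. For large $x$ we have $f(T)=0$, and $e^{-\sqrt Mx}$ is a supersolution in the moving frame. So $T\le Ce^{-\sqrt Mx}$. The first claim then forces $T\equiv0$, a contradiction.

(ii) We use the rescaled variables and may assume that $c>s\ell$. For large $x$ we have $f(T)=0$, and $u$ is small. By comparison, $T$ and $\nabla T$ are $O(e^{-x})$. The sine coefficients of $\psi$ solve
\[
(n^2-\partial_x^2-c\,\Rey\,\partial_x)(n^2-\partial_x^2)\psi_n=nT_n.
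\]
Both factors have positive Green's functions. Their integrals against $e^{x/2}$ are $(n^2-\frac14+\frac12c\,\Rey)^{-1}$ and $(n^2-\frac14)^{-1}$. Young's inequality and Parseval's identity give
\[
\|e^{x/2}u_1\|_{L^2}\le\frac{4\pi}{3c\,\Rey}\|e^{x/2}T\|_{L^2}.
\]
Multiplying \eqref{Teq} by $e^xT$ and integrating, we get
\[
\int_\Omega(c-u_1)e^xT^2\le\Big(s\ell+\frac{2Ms}\ell\Big)\int_\Omega e^xT^2.
\]
Since $T\le1$, it follows that $c\le4\pi/(3c\,\Rey)+s\ell+2Ms/\ell$. Hence $c\le\sqrt{4\pi/(3\,\Rey)}+s\ell+2Ms/\ell$. Multiplying by $V$ and using $V^2/\Rey=2\sigma\rho L/\pi^2$ gives the stated bound.
\end{proof}

\end{document}
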